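\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[Weakly dissipative dispersive equations]{Weakly dissipative dispersive equations: spectral inequalities on shells and null-controllability from thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much fractional dissipation a dispersive equation on $\R^n$, $n\geq2$, needs in order to be null-controllable from all thick sets. For the equation $\partial_tf+|D|^{\beta}f+i|D|^{\alpha}f=h\one_{\omega}$, this property holds in every positive time if and only if $\beta>1$ or $\alpha+\beta>2$. On the critical segment $\alpha+\beta=2$, $1<\alpha<2$, every thick set controls the equation in large time, and the minimal time is positive when the set misses arbitrarily long cylinders of a fixed radius. The results extend to dissipations given by Bernstein functions and to structurally damped plates. They rest on a Logvinenko--Sereda inequality in which the diameter of the spectrum is replaced by the diameter of the convex caps that cover it. For a spherical shell of radius $\lambda$ and width $w$, the exponent in this inequality is $\sqrt{\lambda w}+\log\lambda$ instead of $\lambda$, and the first term is optimal.
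\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on thick sets, dissipation and dispersion}
Throughout, $\|\cdot\|$ is the norm of $L^2(\R^n)$, $\|\cdot\|_{\omega}$ is the norm of $L^2(\omega)$, the Fourier transform is unitary, and $|D|=(-\Delta)^{1/2}$.

\begin{dfn}
Let $0<\gamma\le1$ and $L>0$. A Borel set $\omega\subset\R^n$ is \emph{$\gamma$-thick at scale $L$} if
$$\forall x\in\R^n,\quad |\omega\cap(x+[0,L]^n)|\geq\gamma L^n.$$
It is \emph{thick} if this holds for some $\gamma$ and $L$.
\end{dfn}

By the Logvinenko--Sereda theorem \cite{LS}, band-limited functions keep a fixed proportion of their norm on a thick set. Kovrijkine \cite[Theorem 3]{Kov} made this quantitative: there is $\kappa=\kappa(n,\gamma)>0$ such that, if $\omega$ is $\gamma$-thick at scale $L$ and $\widehat f$ is supported in a ball of radius $R$ with arbitrary centre, then
\begin{equation}\label{kov}
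	\|f\|\le e^{\kappa(1+LR)}\|f\|_{\omega}.
\end{equation}

This inequality is the usual starting point for the control of the equations
\begin{equation}\label{eq}
\left\{\begin{aligned}
	&\partial_tf+P(|D|)f=h\one_{\omega},\quad (t,x)\in(0,+\infty)\times\R^n,\\
	&f(0)=f_0\in L^2(\R^n),
\end{aligned}\right.
\end{equation}
where $P:[0,+\infty)\to\mathbb C$ is continuous and $\Real P\geq0$.

\begin{dfn}
Equation \eqref{eq} is \emph{null-controllable from $\omega$ in time $T>0$} if to each $f_0\in L^2(\R^n)$ there corresponds $h\in L^2((0,T)\times\R^n)$ for which $f(T)=0$. The infimum of such times is the \emph{minimal time} $T_*(\omega)\in[0,+\infty]$.
\end{dfn}

Consider first pure dissipation, $P(r)=r^{\beta}$. For $\beta=2$, null-controllability is equivalent to thickness \cite{EV,WWZZ}, and thick sets still suffice for every $\beta>1$ \cite{AB}. The reason is that the decay $e^{-tR^{\beta}}$ of the frequencies above $R$ beats the constant in \eqref{kov}. For $\beta<1$, Koenig \cite{Koe} proved that null-controllability fails in every time once $\omega$ misses a ball, even when $r^{\beta}$ is multiplied by a complex number with positive real part. Alphonse and Koenig \cite{AK} studied general complex symbols with weak dissipation. They obtain null-controllability from sets that are sufficiently thick \emph{at all scales}, and they show that a condition of this kind is necessary under assumptions which include $P(r)=o(r)$. From merely thick sets, weaker properties such as stabilizability are available \cite{AM}.

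Consider next pure dispersion, $P(r)=ir^{\alpha}$. Thickness is necessary for controllability, and it is sufficient in large time when $n=1$ and $\alpha\geq1$ \cite{MPS}, see also \cite{HWW}. For $n\geq2$ and $1\le\alpha<2$ it is not sufficient: Green and Kleinhenz \cite{GK} proved that, for uniformly continuous observation weights, observability is equivalent to the geometric control condition. For $\alpha=2$, the sufficient conditions of \cite{Tau,GK} also require more than thickness.

Thus, when $n\geq2$, $\beta<1$ and $1<\alpha<2$, neither mechanism alone gives controllability from all thick sets. The works above leave open whether they do so together, since the symbol $r^{\beta}+ir^{\alpha}$ is neither sublinear nor a bounded perturbation of $ir^{\alpha}$. We answer this question for all $\alpha,\beta>0$.

\subsection{Spectral inequalities near the boundary of a convex set}
Dispersion allows one to separate spherical shells of frequencies by filtering in time. Applied to a shell of radius $\lambda$, inequality \eqref{kov} costs $e^{CL\lambda}$, however thin the shell is. Constants independent of $\lambda$ are obtained in \cite{GJM,GK} by covering the shell with almost flat pieces, but under geometric control conditions on $\omega$. Our first result applies to every thick set.

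\begin{dfn}
Let $\mathcal C\subset\R^n$ be a non-empty compact convex set. A \emph{cap} of $\mathcal C$ is a set
$$\Big\{\xi\in\mathcal C:\ \theta\cdot\xi\geq\max_{\eta\in\mathcal C}\theta\cdot\eta-\delta\Big\},\quad\text{with}\quad\theta\in\mathbb S^{n-1},\ \delta>0.$$
\end{dfn}

\begin{thm}\label{thm:caps}
For $n\geq1$ and $0<\gamma\le1$, there is $C=C(n,\gamma)>0$ with the following property. Let $\omega$ be $\gamma$-thick at scale $L$, let $\ell>0$ and let $f\in L^2(\R^n)$. If $\Supp\widehat f$ is contained in the union of $N$ caps of one compact convex set, each of diameter at most $\ell$, then
$$\|f\|\le\big(Ne^{1+L\ell}\big)^{C}\|f\|_{\omega}.$$
\end{thm}

The size of the convex set does not appear, and the number of caps enters only polynomially.

\begin{cor}\label{cor:shell}
There is $C_0=C_0(n,\gamma)>0$ such that, if $\omega$ is $\gamma$-thick at scale $L$, $0<w\le\lambda$, and $f\in L^2(\R^n)$ satisfies $\Supp\widehat f\subset\{\lambda-w\le|\xi|\le\lambda\}$, then
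$$\|f\|\le\Big((2+L\lambda)\,e^{L\sqrt{\lambda w}}\Big)^{C_0}\|f\|_{\omega}.$$
\end{cor}

The obstruction to better estimates comes from long empty channels.

\begin{dfn}
For $n\geq2$, let $a(\omega)\in[0,+\infty]$ be the supremum of the numbers $a>0$ such that $\R^n\setminus\omega$ contains arbitrarily long right circular cylinders of radius $a$. We set $a(\omega)=0$ if there is no such number.
\end{dfn}

When $a(\omega)>0$, the exponent $\sqrt{\lambda w}$ in Corollary \ref{cor:shell} is optimal, see Proposition \ref{prop:sharp}.

\begin{ex}\label{ex:slab}
The complement $\omega=\{|x_1|>a\}$ of a slab is $\frac12$-thick at scale $4a$, and $a(\omega)=a$. The union of the balls of radius $\frac14$ centred on $\mathbb Z^n$ is another thick set with $a(\omega)>0$.
\end{ex}

\subsection{Null-controllability of dispersive equations with weak dissipation}
We describe the dissipation by a \emph{Bernstein function}, that is, a function
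\begin{equation}\label{bern}
	F(r)=c_0+c_1r+\int_{(0,+\infty)}(1-e^{-rs})\,d\nu(s),\quad r\geq0,
\end{equation}
where $c_0,c_1\geq0$ and $\nu$ is a positive measure which integrates $\min(1,s)$. Examples are $r^{\beta}$ for $0<\beta\le1$, and $\log(1+r)$. Such a function is non-negative, non-decreasing and concave, so that
\begin{equation}\label{doubling}
	F(2r)\le2F(r)\quad\text{and}\quad F(r)\le C(1+r).
\end{equation}
With the conventions $1/0=+\infty$ and $1/\infty=0$, our main result reads as follows.

\begin{thm}\label{thm:main}
Let $n\geq2$, $1<\alpha<2$ and $P(r)=F(r)+ir^{\alpha}$, with $F$ a Bernstein function. Set
$$\Lambda=\liminf_{r\to+\infty}\frac{F(r)}{r^{2-\alpha}}\in[0,+\infty].$$
\begin{enumerate}
\item[(i)] If $\omega$ is not thick, then $T_*(\omega)=+\infty$.
\item[(ii)] If $\Lambda>0$ and $\omega$ is $\gamma$-thick at scale $L$, then $T_*(\omega)\le CL/\sqrt{\Lambda}$, with $C=C(n,\gamma)$.
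\item[(iii)] If $\Lambda<+\infty$ and $a(\omega)>0$, then $T_*(\omega)\geq a(\omega)/(10\sqrt{n\Lambda})$.
\end{enumerate}
In particular, every thick set controls \eqref{eq} in every positive time if and only if $\Lambda=+\infty$, and every thick set controls it in some time if and only if $\Lambda>0$.
\end{thm}

For stronger dispersion, logarithmic dissipation is enough.

\begin{thm}\label{thm:log}
Let $n\geq2$, $\alpha\geq2$ and $P(r)=F(r)+ir^{\alpha}$, with $F$ a Bernstein function such that $\Lambda'=\liminf_{r\to+\infty}F(r)/\log r>0$. Then $T_*(\omega)$ is finite if and only if $\omega$ is thick. If $\omega$ is $\gamma$-thick at some scale, then $T_*(\omega)\le C/\Lambda'$, with $C=C(n,\gamma,\alpha)$.
\end{thm}

For power laws, all pairs of exponents are covered.

\begin{cor}\label{cor:power}
Let $n\geq2$, $\alpha,\beta>0$ and $P(r)=r^{\beta}+ir^{\alpha}$.
\begin{enumerate}
\item[(i)] If $\beta>1$ or $\alpha+\beta>2$, then, for every $T>0$, equation \eqref{eq} is null-controllable from $\omega$ in time $T$ if and only if $\omega$ is thick.
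\item[(ii)] In all other cases, $T_*(\omega)>0$ whenever $a(\omega)>0$.
\item[(iii)] If $1<\alpha<2$ and $\alpha+\beta=2$, then $T_*(\omega)$ is finite if and only if $\omega$ is thick.
\item[(iv)] If $\beta<\min(1,2-\alpha)$, then $T_*(\omega)=+\infty$ whenever $a(\omega)>0$.
\end{enumerate}
\end{cor}

\begin{ex}
The Ginzburg--Landau type equation $\partial_tf-i\Delta f+(-\Delta)^sf=h\one_{\omega}$ is null-controllable from every thick set in every positive time, for all $s>0$. Without the term $i\Delta f$, this is false for $s<1/2$ by \cite{Koe}.
\end{ex}

\begin{ex}
For the dispersion relation of capillary waves, $\alpha=3/2$, the critical dissipation is $F(r)=\varepsilon r^{1/2}$ with $\varepsilon>0$. If $\omega=\{|x_1|>a\}$, the minimal time lies between two positive multiples of $a/\sqrt{\varepsilon}$, with factors depending only on $n$. Hence (ii) and (iii) in Theorem \ref{thm:main} are both sharp up to constants.
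\end{ex}

We do not identify the exact value of the minimal time in the critical case. Nor do we claim that the logarithmic assumption in Theorem \ref{thm:log} is necessary; the undamped equation is not treated here.

By the standard duality between control and observation \cite[Theorem 2.44]{Cor}, equation \eqref{eq} is null-controllable from $\omega$ in time $T$ if and only if there is $C>0$ such that
\begin{equation}\label{obs}
	\forall g_0\in L^2(\R^n),\quad\big\|e^{-T\overline P(|D|)}g_0\big\|^2\le C\int_0^T\big\|e^{-t\overline P(|D|)}g_0\big\|_{\omega}^2\,dt.
\end{equation}
All the proofs concern this estimate. The threshold arises as follows. A filter in time isolates a shell of radius $\lambda$ and width $w\approx F(\lambda)\lambda^{1-\alpha}$, up to errors that are exponentially small in $TF(\lambda)$. By Corollary \ref{cor:shell}, observing this shell costs about $\exp(CL\sqrt{F(\lambda)\lambda^{2-\alpha}})$. The dissipation $e^{-TF(\lambda)}$ pays for this cost when $T^2F(\lambda)$ is large compared with $L^2\lambda^{2-\alpha}$.

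\subsubsection{Outline}
Theorem \ref{thm:caps} and Corollary \ref{cor:shell} are proved in Section \ref{sec:spectral}. Section \ref{sec:obs} derives observability estimates from them. Section \ref{sec:neg} contains the negative results and completes the proofs of the statements above. Structurally damped plates are treated in Section \ref{sec:plates}, and two elementary lemmas are proved in Section \ref{sec:app}.

\section{Spectral inequalities for unions of caps}\label{sec:spectral}

Multiplying $\widehat f$ by a real exponential has two effects. It concentrates the spectrum near one cap, where \eqref{kov} is cheap. It also amounts to a translation of $f$ in an imaginary direction, which the Poisson--Jensen inequality controls by the values of $f$ on real lines. The use of the Poisson--Jensen inequality goes back to the classical proof of the Logvinenko--Sereda theorem, see \cite{LS,HJ}.

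\subsection{Two preliminary estimates}
Let $\omega$ be $\gamma$-thick at scale $L$, let $B$ be a ball of radius $R$ and let $v\in L^2(\R^n)$. Applying \eqref{kov} to $\one_B(D)v$ and using the triangle inequality twice, we get
\begin{equation}\label{kovtail}
	\|v\|\le e^{\kappa(1+LR)}\big(\|v\|_{\omega}+2\|\widehat v\|_{L^2(\R^n\setminus B)}\big).
\end{equation}
For $s>0$, we denote by $\Pi_s(t)=\frac{s}{\pi(s^2+t^2)}$ the Poisson kernel of the upper half-plane.

\begin{lem}\label{lem:two}
Let $G$ be an entire function, bounded on $\{\Imag z\geq0\}$. Let $s>0$, $0<\tau<1$, and let $J\subset\R$ be a Borel set with $\int_J\Pi_s\geq\tau$. Then
$$|G(is)|^2\le2\Big(\int_J|G|^2\Pi_s\,dt\Big)^{\tau}\Big(\int_{\R}|G|^2\Pi_s\,dt\Big)^{1-\tau}.$$
\end{lem}

\begin{proof}
We may assume $G\neq0$. Call $X$ and $Y$ the two integrals on the right, so that $0<X\le Y$, and set $q=\int_J\Pi_s$. A bounded holomorphic function in the upper half-plane satisfies $\log|G(is)|\le\int_{\R}\log|G|\,\Pi_s\,dt$, see \cite[Chapter II, Theorem 4.1]{Gar}. Jensen's inequality on $J$ and on its complement gives
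$$\log|G(is)|^2\le q\log\frac Xq+(1-q)\log\frac Y{1-q}\le\log2+q\log X+(1-q)\log Y,$$
the terms carrying the factor $1-q$ being absent if $q=1$. Since $X\le Y$ and $q\geq\tau$, we may replace $q$ by $\tau$ in the last expression.
\end{proof}

\subsection{Proof of Theorem \ref{thm:caps}}
Let $\mathcal C$ be the convex set, normalize $\|f\|=1$, and let $\kappa=\kappa(n,\gamma/2)$ be the constant of \eqref{kov} for $\frac{\gamma}2$-thick sets.

\smallskip\noindent\textbf{1.} One of the $N$ caps, say $\mathcal C_0$, satisfies $\|\widehat f\|_{L^2(\mathcal C_0)}\geq N^{-1/2}$. Let $\theta$ and $\delta$ be its parameters, and let $\xi_0\in\mathcal C$ maximize $\theta\cdot\xi$ on $\mathcal C$. The affine function
$$\varphi(\xi)=\frac{\theta\cdot(\xi_0-\xi)}{\delta}$$
is non-negative on $\mathcal C$, and $\mathcal C_0=\mathcal C\cap\{\varphi\le1\}$. If $\xi\in\mathcal C$ and $\varphi(\xi)>1$, then $\xi_0+(\xi-\xi_0)/\varphi(\xi)$ belongs to $\mathcal C_0$ by convexity. As $\xi_0\in\mathcal C_0$, it follows that
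$$\forall\xi\in\mathcal C,\quad|\xi-\xi_0|\le\ell\max(1,\varphi(\xi)).$$
Set $A=2\kappa L\ell$ and define $v$ by $\widehat v=e^{-A\varphi}\widehat f$. Then
\begin{equation}\label{vbounds}
	\|v\|\geq e^{-A}N^{-1/2}\quad\text{and}\quad\forall R\geq\ell,\quad\|\widehat v\|_{L^2(|\xi-\xi_0|>R)}\le e^{-AR/\ell}=e^{-2\kappa LR}.
\end{equation}

\smallskip\noindent\textbf{2.} Put $s=A/\delta$ and
$$q(x)=\int_{\R}\one_{\omega}(x-t\theta)\Pi_s(t)\,dt,\qquad\omega'=\{x\in\R^n:\ q(x)\geq\gamma/2\}.$$
By Fubini's theorem, the mean of $q$ on every cube $x+[0,L]^n$ is at least $\gamma$. Since $q\le1$, the set $\omega'$ is $\frac{\gamma}2$-thick at scale $L$.

For $x\in\R^n$, consider the entire function
$$G_x(z)=(2\pi)^{-n/2}\int_{\mathcal C}e^{ix\cdot\xi}e^{iz\theta\cdot(\xi_0-\xi)}\widehat f(\xi)\,d\xi.$$
It is bounded on $\{\Imag z\geq0\}$, because $\varphi\geq0$ on $\mathcal C$ and $\widehat f\in L^1(\R^n)$. Moreover, $G_x(is)=v(x)$, and $|G_x(t)|=|f(x-t\theta)|$ for real $t$. For $x\in\omega'$, Lemma \ref{lem:two} with $J=\{t:x-t\theta\in\omega\}$ gives
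$$|v(x)|^2\le2\Big(\int_{\R}|(\one_{\omega}f)(x-t\theta)|^2\Pi_s(t)\,dt\Big)^{\gamma/2}\Big(\int_{\R}|f(x-t\theta)|^2\Pi_s(t)\,dt\Big)^{1-\gamma/2}.$$
We integrate over $\omega'$ and use H\"older's inequality to obtain
\begin{equation}\label{vomega}
	\|v\|_{\omega'}\le\sqrt2\,\|f\|_{\omega}^{\gamma/2}.
\end{equation}

\smallskip\noindent\textbf{3.} Apply \eqref{kovtail} to $v$, the set $\omega'$ and the ball $B(\xi_0,R)$. By \eqref{vbounds}, for all $R\geq\ell$,
$$e^{-A}N^{-1/2}\le e^{\kappa+\kappa LR}\|v\|_{\omega'}+2e^{\kappa-\kappa LR}.$$
Choose $R$ by $e^{\kappa LR}=4e^{\kappa+A}N^{1/2}$, which implies $R\geq2\ell$. The last term is then half of the left-hand side, so that $1\le8Ne^{2\kappa+2A}\|v\|_{\omega'}$. With \eqref{vomega}, we conclude that
$$1\le\big(12Ne^{2\kappa+4\kappa L\ell}\big)^{2/\gamma}\|f\|_{\omega},$$
which is of the announced form. \qed

\subsection{Proof of Corollary \ref{cor:shell}}
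We may assume $w\geq\min(\lambda,1/(L^2\lambda))$. Indeed, increasing $w$ to this value enlarges the shell and keeps $L\sqrt{\lambda w}\le1$, which only affects $C_0$. We then have $\lambda/w\le\max(1,L^2\lambda^2)$.

Take for $\mathcal C$ the closed ball of centre $0$ and radius $\lambda$, and consider the caps $\mathcal C_{\theta}=\mathcal C\cap\{\theta\cdot\xi\geq\lambda-2w\}$. Every $\xi\in\mathcal C_{\theta}$ satisfies $|\xi-\lambda\theta|^2\le2\lambda^2-2\lambda\theta\cdot\xi\le4\lambda w$, so $\mathcal C_{\theta}$ has diameter at most $4\sqrt{\lambda w}$. If $\xi=r\theta'$ with $\lambda-w\le r\le\lambda$, $\theta'\in\mathbb S^{n-1}$ and $|\theta-\theta'|^2\le2w/\lambda$, then
$$\theta\cdot\xi=r\big(1-\tfrac12|\theta-\theta'|^2\big)\geq r-w\geq\lambda-2w.$$
Letting $\theta$ run over a $\sqrt{2w/\lambda}$-net of the sphere, we cover the shell by
$$N\le C_n(\lambda/w)^{(n-1)/2}\le C_n(2+L\lambda)^{n-1}$$
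such caps. Theorem \ref{thm:caps} gives the result. \qed

\section{Observability from thick sets}\label{sec:obs}

We work with a class of equations of order one or two in time, so that the result also applies to plates. Localization in the frequency dual to time is a familiar way to pass from stationary estimates to observability, see for instance \cite{BZ}. Here the cutoff in time depends on the frequency, so that the errors are exponentially small.

\subsection{A class of equations}\label{sub:class}
Let $\alpha>1$, $T>0$, $m\in\{1,2\}$, and let $F$ be a Bernstein function. Let $p(z,r)$ be a monic polynomial of degree $m$ in $z$, whose coefficients are continuous in $r\geq0$. We assume that there are $r_0\geq2$ and a continuous function $\Phi:[r_0,+\infty)\to\R$ such that, for $r\geq r_0$,
\begin{equation}\label{phi}
	|\Phi(r)-r^{\alpha}|\le F(r)\le r^{\alpha}/4,
\end{equation}
and the roots of $p(\cdot,r)$ are $-F(r)+i\Phi(r)$ if $m=1$, and $-F(r)\pm i\Phi(r)$ if $m=2$. By \eqref{doubling}, the second inequality in \eqref{phi} is automatic when $r_0$ is large.

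Let $g$ solve $p(\partial_t,|D|)g=0$ with $\partial_t^jg(0)\in H^{-j\alpha}(\R^n)$ for $0\le j<m$. We write $r=|\xi|$ and set
$$E(\xi)=\sum_{j=0}^{m-1}(1+r)^{-j\alpha}|\partial_t^j\widehat g(T,\xi)|,\qquad O(g)=\Big(\int_0^T\|g(t)\|^2_{\omega}\,dt\Big)^{1/2}.$$
Thus $\|E\|$ is the size of the final state, and it is finite. For $r\geq r_0$,
$$\widehat g(t,\xi)=e^{-tF(r)}\big(e^{it\Phi(r)}b_+(\xi)+e^{-it\Phi(r)}b_-(\xi)\big),$$
with $b_-=0$ if $m=1$. Put $E_{\pm}=e^{-TF(r)}|b_{\pm}|$. Since
$$(\partial_t+F(r))\widehat g=i\Phi(r)e^{-tF(r)}\big(e^{it\Phi(r)}b_+-e^{-it\Phi(r)}b_-\big),$$
the bounds \eqref{phi} give
\begin{equation}\label{equiv}
	C^{-1}E\le E_++E_-\le CE\quad\text{for }r\geq r_0.
\end{equation}
For $r\le r_0$, the function $\widehat g(\cdot,\xi)$ solves a differential equation with bounded coefficients, whence
\begin{equation}\label{low}
	\sup_{0\le t\le T}|\widehat g(t,\xi)|\le CE(\xi)\quad\text{for }r\le r_0.
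\end{equation}
In this section, the constants $C$ may depend on the equation, $T$ and $\omega$, but never on $g$ or on the parameters $\lambda$, $\mu$, $k$, $\rho$ used below.

\begin{prop}\label{prop:obs}
Let $\omega$ be $\gamma$-thick at scale $L$, let $C_0$ be the constant of Corollary \ref{cor:shell}, and set
$$K_{\lambda}=\Big((2+2L\lambda)\exp\big(20L\sqrt{F(\lambda)\lambda^{2-\alpha}}\,\big)\Big)^{C_0}.$$
Assume that
\begin{equation}\label{hyp}
	\lambda^{\alpha}K_{\lambda}\le e^{TF(\lambda)/4}\quad\text{for all large }\lambda.
\end{equation}
Then there is $C>0$ such that $\|E\|\le C\,O(g)$ for every solution $g$.
\end{prop}

Note that \eqref{hyp} forces $F(\lambda)\to+\infty$. Fix $\sigma\in(1/\alpha,1)$. Lemma \ref{lem:filter} provides functions $\chi_k\geq0$, $k\geq0$, of integral one, supported in $[0,T/2]$ and bounded in $L^2(\R)$, whose Laplace transforms $\widetilde\chi_k(z)=\int\chi_k(t)e^{-tz}dt$ satisfy, for $\Real z\geq0$,
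\begin{equation}\label{filter}
	|\widetilde\chi_k(z)|\le Ce^{-|z|^{\sigma}},\qquad\text{and}\qquad|\widetilde\chi_k(z)|\le e^{-k}\quad\text{if }|z|\geq8ek/T.
\end{equation}
For $\mu\in\R$, we define
$$G_{k,\mu}=\int_0^T\chi_k(t)e^{-it\mu}g(t)\,dt\in L^2(\R^n).$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{Gobs}
	\|G_{k,\mu}\|_{\omega}\le C\,O(g),
\end{equation}
and, for $r\geq r_0$,
\begin{equation}\label{Ghat}
	\widehat G_{k,\mu}(\xi)=\widetilde\chi_k\big(F(r)+i(\mu-\Phi(r))\big)b_+(\xi)+\widetilde\chi_k\big(F(r)+i(\mu+\Phi(r))\big)b_-(\xi).
\end{equation}

\subsection{High frequencies}

\begin{lem}\label{lem:high}
Under the assumptions of Proposition \ref{prop:obs}, there is $R\geq r_0$, independent of $g$, such that
$$\|E\|_{L^2(|\xi|\geq R)}\le\tfrac14\big(O(g)+\|E\|\big).$$
\end{lem}

\begin{proof}
In this proof $\lambda$ is large, independently of $g$. We set
$$\mu=\lambda^{\alpha},\qquad k=\lceil2TF(\lambda)\rceil,\qquad\Sigma=\big\{\xi\in\R^n:\ |r^{\alpha}-\mu|\le70F(\lambda)\big\}.$$
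Then $k\le3TF(\lambda)$, and hence $8ek/T\le66F(\lambda)$. Since $F(\lambda)=o(\lambda^{\alpha})$, the set $\Sigma$ is a shell contained in $\{\lambda/2\le r\le2\lambda\}$, of width at most $200F(\lambda)\lambda^{1-\alpha}$. Define $M\in L^2(\R^n)$ by
$$\widehat M=\one_{\Sigma}\,\widetilde\chi_k\big(F(r)+i(\mu-\Phi(r))\big)b_+.$$

\smallskip\noindent\textbf{1.} We claim that
\begin{equation}\label{error}
	|\widehat G_{k,\mu}-\widehat M|\le CE\quad\text{on }\R^n.
\end{equation}
For $r<r_0$, this follows from \eqref{low}.

Let $r_0\le r\le2\lambda$. Then $F(r)\le2F(\lambda)$ by \eqref{doubling}, so that $|b_{\pm}|\le e^kE_{\pm}$. We have $\mu+\Phi(r)\geq\mu\geq66F(\lambda)$. If $\xi\notin\Sigma$, we also have $|\mu-\Phi(r)|\geq68F(\lambda)$ by \eqref{phi}. The second bound in \eqref{filter} therefore applies to each term of \eqref{Ghat} that is not part of $\widehat M$, and \eqref{error} follows from \eqref{equiv}.

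Let $r\geq2\lambda$. Then $\mu\le r^{\alpha}/2$, so $|\mu\pm\Phi(r)|\geq r^{\alpha}/4$. By the first bound in \eqref{filter},
$$|\widehat G_{k,\mu}|\le C\exp\big(TF(r)-(r^{\alpha}/4)^{\sigma}\big)(E_++E_-).$$
The exponential is bounded, because $\alpha\sigma>1$ and $F(r)\le C(1+r)$. This proves \eqref{error}.

\smallskip\noindent\textbf{2.} The product of the outer radius of $\Sigma$ and its width is at most $400F(\lambda)\lambda^{2-\alpha}$. Corollary \ref{cor:shell}, together with \eqref{Gobs} and \eqref{error}, yields
\begin{equation}\label{Mupper}
	\|M\|\le K_{\lambda}\|M\|_{\omega}\le CK_{\lambda}\big(O(g)+\|E\|\big).
\end{equation}

\smallskip\noindent\textbf{3.} Let $A_{\mu}=\{\xi:\ r\geq r_0,\ |\Phi(r)-\mu|\le2/T\}$. The lower bounds for $|\mu-\Phi(r)|$ in step 1 show that $A_{\mu}\subset\Sigma$. For $\xi\in A_{\mu}$ and $0\le t\le T/2$, we have $\cos(t(\mu-\Phi(r)))\geq\cos1\geq1/2$. Taking the real part in the definition of $\widetilde\chi_k$, we obtain on $A_{\mu}$
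$$|\widehat M|\geq\tfrac12e^{-TF(r)/2}|b_+|=\tfrac12e^{TF(r)/2}E_+\geq\tfrac12e^{TF(\lambda)/4}E_+,$$
since $F(r)\geq F(\lambda/2)\geq F(\lambda)/2$. By \eqref{Mupper} and \eqref{hyp}, for all large $\mu$,
$$\|E_+\|_{L^2(A_{\mu})}\le\frac C{\mu}\big(O(g)+\|E\|\big).$$
We square this inequality and integrate it over $\mu\geq\mu_1$. Fubini's theorem gives
$$\frac4T\int_{\{r\geq r_0,\ \Phi(r)\geq\mu_1+2/T\}}E_+^2\,d\xi\le\frac C{\mu_1}\big(O(g)+\|E\|\big)^2.$$
The same argument with $G_{k,-\mu}$ exchanges the roles of $b_+$ and $b_-$, and gives the same bound for $E_-$. It remains to take $\mu_1$ large and to use \eqref{phi} and \eqref{equiv}.
\end{proof}

\subsection{Low frequencies}
After filtering in time, a solution has Gevrey regularity of order $1/(\alpha\sigma)<1$ in space, however weak the dissipation is. This is enough to beat the constant in \eqref{kov}.

\begin{lem}\label{lem:low}
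Let $\omega$ be thick. For every $R>0$, there is $C_R>0$ such that, for every solution $g$,
$$\|E\|_{L^2(|\xi|\le R)}\le C_R\,O(g)+\tfrac14\|E\|.$$
\end{lem}

\begin{proof}
\textbf{1.} Consider the pairs $(r,y)$, where $0\le r\le R$ and $y$ solves $p(\partial_t,r)y=0$ with $\sum_{j<m}(1+r)^{-j\alpha}|y^{(j)}(T)|=1$. They are parametrized by a compact set, on which the quantity
$$\int_{-1}^1\Big|\int_0^T\chi_0(t)e^{-it\mu}y(t)\,dt\Big|^2d\mu$$
is continuous. It never vanishes. Otherwise the Fourier transform of $\chi_0y$, which is entire, would be zero, and the non-zero analytic function $y$ would vanish on a set of positive measure. Applying the resulting lower bound to $\widehat g(\cdot,\xi)$ and integrating in $\xi$, we find $C_R'>0$ such that
\begin{equation}\label{compact}
	\|E\|_{L^2(|\xi|\le R)}\le C'_R\sup_{|\mu|\le1}\|G_{0,\mu}\|.
\end{equation}

\smallskip\noindent\textbf{2.} Let $\omega$ be $\gamma$-thick at scale $L$ and let $\kappa=\kappa(n,\gamma)$. For $|\mu|\le1$ and $r\geq r_0$, we have $|\mu\pm\Phi(r)|\geq r^{\alpha}/4$. By \eqref{equiv}, \eqref{filter} and \eqref{Ghat}, and since $\alpha\sigma>1$,
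$$|\widehat G_{0,\mu}|\le C\exp\big(TF(r)-(r^{\alpha}/4)^{\sigma}\big)E\le Ce^{-2\kappa Lr}E.$$
Hence \eqref{kovtail} with the ball $B(0,\rho)$, $\rho\geq r_0$, and \eqref{Gobs} give
$$\|G_{0,\mu}\|\le Ce^{\kappa L\rho}O(g)+Ce^{-\kappa L\rho}\|E\|.$$
We insert this in \eqref{compact} and take $\rho$ large.
\end{proof}

\subsection{Proof of Proposition \ref{prop:obs} and admissible times}\label{sub:times}
Take $R$ from Lemma \ref{lem:high}. Adding the estimates of Lemmas \ref{lem:high} and \ref{lem:low}, we get $\|E\|\le(C_R+\frac14)O(g)+\frac12\|E\|$. This proves Proposition \ref{prop:obs}. \qed

\smallskip
Let us make \eqref{hyp} explicit. When $F(\lambda)\to+\infty$,
$$\frac{\log(\lambda^{\alpha}K_{\lambda})}{F(\lambda)}=20C_0L\sqrt{\frac{\lambda^{2-\alpha}}{F(\lambda)}}+(C_0+\alpha)\frac{\log\lambda}{F(\lambda)}+o(1).$$
If $1<\alpha<2$ and $\Lambda>0$, the second term tends to zero. If $\alpha\geq2$ and $\Lambda'>0$, the first one does. Thus \eqref{hyp} holds as soon as
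\begin{equation}\label{times}
	T>\frac{80C_0L}{\sqrt{\Lambda}}\quad(1<\alpha<2),\qquad\text{or}\qquad T>\frac{4(C_0+\alpha)}{\Lambda'}\quad(\alpha\geq2).
\end{equation}

\section{Obstructions to null-controllability}\label{sec:neg}

In this section $n\geq2$, $F$ is a Bernstein function, and $Q$ is a continuous function on some half-line $(r_0,+\infty)$, with $\Real Q=F$. We draw consequences from the estimate
\begin{equation}\label{obsQ}
	\|g(T)\|^2\le C\int_0^T\|g(t)\|_{\omega}^2\,dt,\quad\text{for all } g(t)=e^{-tQ(|D|)}g_0\text{ with }\Supp\widehat g_0\subset\{|\xi|>r_0\},
\end{equation}
where $g_0\in L^2(\R^n)$. We write $x=(x',x_n)$ and $\xi=(\xi',\xi_n)$.

\subsection{Necessity of thickness}
The translation argument of \cite{EV,WWZZ} applies here too.

\begin{lem}\label{lem:thick}
If \eqref{obsQ} holds, then $\omega$ is thick.
\end{lem}

\begin{proof}
Fix a non-zero solution $g$ as in \eqref{obsQ}, with $\widehat g_0$ compactly supported. It is bounded and square integrable on $(0,T)\times\R^n$. Applying \eqref{obsQ} to $g(t,\cdot-x_0)$, we get, for all $x_0\in\R^n$ and $R>0$,
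$$\|g(T)\|^2\le CT\|g\|_{L^{\infty}}^2|\omega\cap B(x_0,R)|+C\int_0^T\!\!\int_{|x|>R}|g|^2\,dxdt.$$
For $R$ large, the last term is at most $\frac12\|g(T)\|^2$. Hence $|\omega\cap B(x_0,R)|$ has a positive lower bound which is uniform in $x_0$.
\end{proof}

\subsection{Solutions concentrated in a cylinder}
As in \cite{Koe}, we test the estimate on Gaussian data of high frequency and shift the contour of integration. Our solutions are concentrated only transversally to their direction of propagation.

\begin{prop}\label{prop:beam}
Let $0<\alpha<2$. Assume that $Q$ extends holomorphically to the region $S=\{|z|>r_0,\ |\arg z|<\pi/4\}$, and that
\begin{equation}\label{sector}
	\forall z\in S,\quad\Real Q(z)\geq-|\Imag z^{\alpha}|.
\end{equation}
If \eqref{obsQ} holds and $0<a<a(\omega)$, then
\begin{equation}\label{nec}
	\liminf_{\lambda\to+\infty}\ TF(\lambda)\Big(6T\lambda^{\alpha-2}+\frac a{\lambda}\Big)\geq\frac{a^2}{16n}.
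\end{equation}
\end{prop}

\begin{proof}
\textbf{1.} The class of solutions in \eqref{obsQ} is invariant under rigid motions. Therefore \eqref{obsQ} holds, with the same constant, when $\omega$ is replaced by the complement of $\{|x'|<a,\ |x_n|<R\}$, for any $R>0$. Letting $R\to+\infty$, we may assume $\omega=\{|x'|\geq a\}$.

For $\lambda$ large, set $s=6T\lambda^{\alpha-2}+a/\lambda$ and
$$\widehat g(t,\xi)=e^{-s|\xi'|^2-tQ(|\xi|)}\one_{[\lambda,\lambda+1]}(\xi_n).$$
If $|\xi'|\le s^{-1/2}\le\sqrt{\lambda/a}$ and $\lambda\le\xi_n\le\lambda+1$, then $|\xi|\le2\lambda$. Hence, by \eqref{doubling},
\begin{equation}\label{beamlow}
	\|g(T)\|\geq c_n\,s^{-(n-1)/4}e^{-2TF(\lambda)}.
\end{equation}

\smallskip\noindent\textbf{2.} Let $1\le j\le n-1$, $\eta\in\R$ with $|\eta|\le\lambda/2$, and $r=|\xi|\geq\lambda$. Replacing $\xi_j$ by $\xi_j+i\eta$ turns $r$ into the principal square root $z$ of $\zeta=r^2-\eta^2+2i\eta\xi_j$. We have $\Real\zeta\geq3r^2/4$ and $|\zeta|\le2r^2$. Thus $z\in S$ and $|\arg z|\le\frac43|\eta\xi_j|r^{-2}$. As $\alpha<2$, it follows that
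$$|\Imag z^{\alpha}|\le\alpha|z|^{\alpha}|\arg z|\le6r^{\alpha-2}|\eta\xi_j|\le6\lambda^{\alpha-2}|\eta\xi_j|.$$
So $\widehat g(t,\cdot)$ extends holomorphically in $\xi_j$ to this strip and, by \eqref{sector}, for $0\le t\le T$,
$$|\widehat g(t,\xi+i\eta e_j)|\le e^{-s|\xi'|^2+s\eta^2+s|\eta\xi_j|}\one_{[\lambda,\lambda+1]}(\xi_n)\le e^{-s|\xi'|^2/2+2s\eta^2}\one_{[\lambda,\lambda+1]}(\xi_n).$$
Shifting the contour and using Plancherel's theorem, we get $\|e^{\eta x_j}g(t)\|\le C_ns^{-(n-1)/4}e^{2s\eta^2}$.

\smallskip\noindent\textbf{3.} Let $b=a/\sqrt n$. The half-spaces $\{\pm x_j\geq b\}$, $1\le j\le n-1$, cover $\omega$. We choose $\eta=\pm b/(4s)$, which is allowed since $s\geq a/\lambda$, and find
$$\|g(t)\|_{\omega}\le C_n\,s^{-(n-1)/4}e^{-a^2/(8ns)},\quad0\le t\le T.$$
With \eqref{obsQ} and \eqref{beamlow}, this gives $2TF(\lambda)\geq a^2/(8ns)-C$, where $C$ does not depend on $\lambda$. We multiply by $s$, which tends to zero, and obtain \eqref{nec}.
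\end{proof}

\subsection{Optimality of the spectral inequality}

\begin{prop}\label{prop:sharp}
Let $0<a<a(\omega)$ and $0<w\le\lambda$. Assume that $\|f\|\le K\|f\|_{\omega}$ for all $f\in L^2(\R^n)$ with $\Supp\widehat f\subset\{\lambda-w\le|\xi|\le\lambda\}$. Then $K\geq c\,e^{ca\sqrt{\lambda w}}$, with $c=c(n)>0$.
\end{prop}

\begin{proof}
As in the previous proof, we may assume $\omega=\{|x'|\geq a\}$. Fix a Schwartz function $\psi$ on $\R^{n-1}$ with $\psi(0)=1$ and spectrum in the unit ball, and fix $R_0$ such that $|\psi(y)|\le1/2$ for $|y|\geq R_0$. Set $\rho=\sqrt{\lambda w/2}$ and $k=\lfloor a\rho/R_0\rfloor$. Since $K\geq1$, we may assume $k\geq1$. Consider
$$f(x)=\psi(\rho x'/k)^k\phi(x_n),\qquad\widehat\phi=\one_{[\lambda-w,\lambda-w/2]}.$$
On its spectrum $|\xi'|\le\rho$, and so $(\lambda-w)^2\le|\xi|^2\le\rho^2+(\lambda-w/2)^2\le\lambda^2$. The function $|\psi|^{2k}$ is bounded below on a ball of radius comparable to $1/k$, uniformly in $k$. Therefore
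$$K^{-2}\le\frac{\|f\|_{\omega}^2}{\|f\|^2}\le\frac{4^{1-k}\int|\psi|^2}{\int|\psi|^{2k}}\le C_n4^{-k}k^{n-1},$$
which gives the claim.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:log} and of Corollary \ref{cor:power}}\label{sub:proofs}
Let $P(r)=F(r)+ir^{\alpha}$. For $\alpha>1$, the polynomial $p(z,r)=z+\overline P(r)$ belongs to the class of Subsection \ref{sub:class}, with $m=1$, $\Phi(r)=r^{\alpha}$ and $\|E\|=\|g(T)\|$. By Proposition \ref{prop:obs}, estimate \eqref{obs} holds for the times \eqref{times}. This gives the upper bounds in both theorems.

Conversely, \eqref{obs} implies \eqref{obsQ} with $Q(z)=F(z)-iz^{\alpha}$, so thickness is necessary by Lemma \ref{lem:thick}. By Lemma \ref{lem:bern}, this function $Q$ satisfies \eqref{sector} for every $\alpha>0$. When $1<\alpha<2$, we have $1/\lambda=o(\lambda^{\alpha-2})$, and \eqref{nec} reads $6T^2\Lambda\geq a^2/(16n)$. Letting $a\to a(\omega)$, we obtain (iii) of Theorem \ref{thm:main}. The last sentence of that theorem follows from (ii), (iii) and Example \ref{ex:slab}.

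We turn to Corollary \ref{cor:power}. If $\beta\le1$ and $\alpha>1$, it is contained in the two theorems. If $\beta\le1$ and $\alpha\le1$, the left-hand side of \eqref{nec} is zero for $\beta<1$, and at most $T(6T+a)$ for $\beta=1$. This gives (ii) and (iv) in that range.

The remaining case $\beta>1$ is the classical Lebeau--Robbiano regime. We use the abstract result \cite[Theorem 2.1]{GST}, in the following special case. Let $(U(t))_{t\geq0}$ be a strongly continuous contraction semigroup on $L^2(\R^n)$, and let $\pi_R$ be the frequency cutoff to $B(0,R)$. Suppose that, for some $C>0$ and $\beta>1$, and for all $R,t>0$ and $v\in L^2(\R^n)$,
$$\|\pi_Rv\|\le Ce^{CR}\|\pi_Rv\|_{\omega}\quad\text{and}\quad\|(1-\pi_R)U(t)v\|\le e^{-tR^{\beta}}\|v\|.$$
Then $\|U(T)v\|^2\le C_T\int_0^T\|U(t)v\|^2_{\omega}\,dt$ for every $T>0$. For $U(t)=e^{-t\overline P(|D|)}$ and $\omega$ thick, the two hypotheses follow from \eqref{kov} and Plancherel's theorem. Thickness is again necessary, since the proof of Lemma \ref{lem:thick} only uses $\Real Q\geq0$. \qed

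\section{Application to structurally damped plates}\label{sec:plates}

Let $\alpha>1$ and let $F$ be a Bernstein function. We consider
\begin{equation}\label{plate}
\left\{\begin{aligned}
	&\partial_t^2y+2F(|D|)\partial_ty+(-\Delta)^{\alpha}y=h\one_{\omega},\quad(t,x)\in(0,+\infty)\times\R^n,\\
	&(y,\partial_ty)(0)\in H^{\alpha}(\R^n)\times L^2(\R^n).
\end{aligned}\right.
\end{equation}
For $h=0$, the quantity $|\partial_t\widehat y|^2+|\xi|^{2\alpha}|\widehat y|^2$ does not increase in time, so \eqref{plate} defines a strongly continuous semigroup on $H^{\alpha}\times L^2$. Null-controllability now means that every initial state can be steered to $y(T)=\partial_ty(T)=0$, and the minimal time is defined as before.

The control of structurally damped equations by parabolic methods goes back to Lasiecka and Triggiani \cite{LT} and Miller \cite{Mil}. For a beam on an interval, weak dampings can be handled by the moment method \cite{AEI}. On $\R^n$, the threshold is the same as for \eqref{eq}.

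\begin{thm}\label{thm:plate}
Let $n\geq2$. The conclusions of Theorem \ref{thm:main}, for $1<\alpha<2$, and of Theorem \ref{thm:log}, for $\alpha\geq2$, hold for equation \eqref{plate} under the same assumptions on $F$ and $\omega$.
\end{thm}

\begin{proof}
\textbf{1.} The polynomial $p(z,r)=z^2+2F(r)z+r^{2\alpha}$ belongs to the class of Subsection \ref{sub:class}, with $m=2$ and $\Phi(r)=\sqrt{r^{2\alpha}-F(r)^2}$. If $p(\partial_t,|D|)g=0$ and $u(t)=g(T-t)$, an integration by parts gives
$$\int_0^T\langle h\one_{\omega},u\rangle\,dt=\Big[\langle\partial_ty,u\rangle+\langle y,2F(|D|)u-\partial_tu\rangle\Big]_0^T.$$
By \cite[Theorem 2.44]{Cor}, null-controllability in time $T$ is thus equivalent to
$$\|g(T)\|+\|\partial_tg(T)+2F(|D|)g(T)\|_{H^{-\alpha}}\le C\,O(g)$$
for all solutions with data in $L^2\times H^{-\alpha}$. Since $F(|D|)$ is bounded from $L^2$ to $H^{-\alpha}$, this is equivalent to $\|E\|\le C\,O(g)$. The upper bounds follow from Proposition \ref{prop:obs} and \eqref{times}.

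\smallskip\noindent\textbf{2.} By Lemma \ref{lem:bern}, we can choose $r_0$ so large that $|F(z)z^{-\alpha}|\le1/3$ on the region $S$ of Proposition \ref{prop:beam}. The function
$$Q(z)=F(z)-iz^{\alpha}\sqrt{1-F(z)^2z^{-2\alpha}}$$
is holomorphic on $S$. For real $r>r_0$, we have $\Real Q(r)=F(r)$ and $p(-Q(r),r)=0$. Hence null-controllability implies \eqref{obsQ}. Using $|\sqrt{1-\zeta}-1|\le|\zeta|$ for $|\zeta|<1$, and Lemma \ref{lem:bern} again, we get
$$\Real Q(z)\geq\Real F(z)-|\Imag z^{\alpha}|-\tfrac13|F(z)|\geq-|\Imag z^{\alpha}|.$$
Lemma \ref{lem:thick} and Proposition \ref{prop:beam} now give the negative statements, as in Subsection \ref{sub:proofs}.
\end{proof}

\begin{ex}
Let $\varepsilon>0$, $0<s\le1/2$ and $T>0$. The plate equation
$$\partial_t^2y+\varepsilon(-\Delta)^s\partial_ty+\Delta^2y=h\one_{\omega}$$
on $\R^n$, $n\geq2$, is null-controllable in time $T$ if and only if $\omega$ is thick.
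\end{ex}

\section{Appendix}\label{sec:app}

\subsection{Filters in time}
The next construction is the classical one by repeated convolution, see \cite[Section 1.3]{Hor}.

\begin{lem}\label{lem:filter}
Let $T>0$ and $0<\sigma<1$. There are $C>0$ and functions $\chi_k\geq0$, $k\geq0$, supported in $[0,T/2]$, such that $\int\chi_k=1$, $\|\chi_k\|_{L^2(\R)}\le C$, and \eqref{filter} holds for $\Real z\geq0$.
\end{lem}

\begin{proof}
Set $H_{\varepsilon}=\varepsilon^{-1}\one_{[0,\varepsilon]}$. For $\Real z\geq0$, its Laplace transform satisfies
$$|\widetilde H_{\varepsilon}(z)|\le\min\Big(1,\frac2{\varepsilon|z|}\Big).$$
Fix $\sigma'\in(\sigma,1)$ and $\varepsilon_j=cj^{-1/\sigma'}$, with $c$ chosen so that $\sum_{j\geq1}\varepsilon_j=T/4$. The infinite convolution $\chi_0=H_{\varepsilon_1}*H_{\varepsilon_2}*\cdots$ is a probability density supported in $[0,T/4]$. There are $\lfloor(c|z|/(2e))^{\sigma'}\rfloor$ indices $j$ with $\varepsilon_j|z|\geq2e$, and each of them contributes a factor at most $e^{-1}$ to $|\widetilde\chi_0(z)|$. Hence $|\widetilde\chi_0(z)|\le Ce^{-|z|^{\sigma}}$.

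For $k\geq1$, let $\chi_k$ be the convolution of $\chi_0$ with $k$ copies of $H_{T/(4k)}$. It is a probability density supported in $[0,T/2]$, and $\|\chi_k\|_{L^2}\le\|H_{\varepsilon_1}\|_{L^2}$. Moreover,
$$|\widetilde\chi_k(z)|\le|\widetilde\chi_0(z)|\min\Big(1,\frac{8k}{T|z|}\Big)^k.$$
Since $|\widetilde\chi_0(z)|\le1$, both bounds in \eqref{filter} follow.
\end{proof}

\subsection{Bernstein functions in a sector}

\begin{lem}\label{lem:bern}
A Bernstein function $F$ extends holomorphically to $\{\Real z>0\}$, where $|F(z)|\le C(1+|z|)$. For $|\arg z|\le\pi/4$, we have $\Real F(z)\geq\frac13|F(z)|$.
\end{lem}

\begin{proof}
For $\Real\zeta>0$, we have $|1-e^{-\zeta}|\le\min(2,|\zeta|)$. Formula \eqref{bern} therefore provides the extension and its upper bound. If $|\arg\zeta|\le\pi/4$, then $\Real\zeta\geq\frac13|\zeta|$ and, by concavity,
$$\Real(1-e^{-\zeta})\geq1-e^{-|\zeta|/\sqrt2}\geq\tfrac13\min(2,|\zeta|)\geq\tfrac13|1-e^{-\zeta}|.$$
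It remains to apply these inequalities to each term of \eqref{bern}.
\end{proof}

\end{document}
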